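\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The power law and the constant term in the XXZ domain wall\\ return amplitude at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amplitude with which the XXZ spin chain returns to a domain wall state is a Fredholm determinant with a complex weight. For anisotropy $\cos(\pi p/N)$, St\'ephan conjectured that the return probability is a Gaussian times a power of the time, up to a bounded factor, with an exponent that does not depend on $p$. We prove this for all coprime $p$ and $N$, after correcting the exponent by a factor of two, and we evaluate the bounded factor. The constant in the amplitude is a product of Barnes $G$-functions times a phase that is read off from the Euclidean algorithm for $(p,N-p)$. The same algorithm gives the frequencies of the first correction. The proof integrates a differential identity along a deformation that joins the determinant to the free fermion one.
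\end{abstract}

\tableofcontents

\section{Introduction}

The melting of a domain wall is one of the basic problems in the dynamics of interacting quantum systems. Consider the spin-$\frac12$ XXZ chain
\[
H=\sum_{x\in\mathbb Z+\frac12}\Big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}+\Delta\big(S^3_xS^3_{x+1}-\tfrac14\big)\Big),\qquad \Delta=\cos\alpha,\quad 0<\alpha<\pi,
\]
started from $|\mathrm{DW}\rangle=|\cdots\uparrow\uparrow\downarrow\downarrow\cdots\rangle$. The return amplitude and the return probability are
\[
\mathcal A(t)=\langle \mathrm{DW}|e^{\ii tH}|\mathrm{DW}\rangle,\qquad \mathcal R(t)=|\mathcal A(t)|^2 .
\]
At the free fermion point one has \cite{VSDH}
\begin{equation}\label{free}
\mathcal A(t)=e^{-t^2/8},\qquad \Delta=0,
\end{equation}
and finer questions have been studied there; see \cite{Bez,MNS}. For $\Delta\ne0$ there are exact formulas \cite{STW,St}, but their long time behavior is hard to extract.

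St\'ephan \cite{St} wrote $\mathcal A(t)$ as a Fredholm determinant and evaluated it numerically. For $\alpha=\pi p/N$, with $p$ and $N$ coprime, this led him to the conjecture
\begin{equation}\label{conj}
-\ln\mathcal R(t)=\Big(\frac{N^2}{(N-1)^2}-1\Big)\frac{(t\sin\alpha)^2}{12}-\kappa\ln t+\Boh(1),\qquad
\kappa:=\frac1{12}-\frac{(N-1)^2}{6N},
\end{equation}
whose derivation he posed as an open problem (equation (29) of \cite{St}; we use the numbering of the arXiv version).

The number $\kappa$ comes from the six-vertex model with domain wall boundary conditions. Bleher and Fokin \cite{BF} found the power law in its partition function for positive weights, and Bleher and Bothner \cite{BB} studied the constant factor. By a formal exchange of limits, this suggests that $\langle\mathrm{DW}|e^{\tau H}|\mathrm{DW}\rangle$ contains a power of $\tau$ with exponent $\frac1{12}-\frac{(\pi-\alpha)^2}{6\pi\alpha}$ as $\tau\to+\infty$; see \cite[(17)]{St}. That exponent varies smoothly with $\alpha$, whereas \eqref{conj} asserts that in real time it must be taken at $\pi/N$, whatever $p$ is. So \eqref{conj} cannot be obtained in general by continuing the positive weight asymptotics. To our knowledge the logarithmic term in \eqref{conj} has not been derived for any $N\geq3$, and no value has been proposed for the constant. We determine both.

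Our strategy comes from the work of Liu, Yao and Zhang \cite{LYZ} on the hard edge tacnode process; see also \cite{BIP}. They undress the Riemann--Hilbert (RH) problem of an integrable kernel, express the derivative in the thinning parameter $\gamma$ through local data of the solution, and integrate from the trivial case $\gamma=0$. This gives the constant term for $\gamma<1$. It does not reach $\gamma=1$, where the steepest descent analysis changes form.

St\'ephan's determinant has the same obstruction. It is a Gram determinant for a lattice with weights $1-e^{2\ii\alpha k}$, and the thinned weights $1-\gamma e^{2\ii\alpha k}$ vanish on every $N$-th site exactly when $\gamma=1$. Our main observation is that one can attach the thinning parameters to the steps of a Euclidean algorithm instead. Along the resulting path the $g$-function stays fixed, the derivative is concentrated at the origin and at one saddle point, and the starting point is a rescaling of \eqref{free}.

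Two further ingredients are borrowed. Euclidean algorithms are a known tool for factorizing triangular almost periodic matrices \cite{BKS}, and our parametrix at the origin uses the exchange of particles and holes familiar from discrete orthogonal polynomials \cite{BKMM}.

\paragraph{Notations}
We put $d=N-1$ and $\zeta=e^{2\pi\ii z}$. Rational functions of $\zeta$ are regarded as functions of $z$, and a prime on them means $\ud/\ud z$. The line $\ii\R$ is oriented upwards, and the $+$ side of a contour is on its left. We write $E_{12},E_{21}$ for the $2\times2$ matrix units, $\sigma_3=\mathrm{diag}(1,-1)$, and
\[
V=\frac1{\sqrt2}\begin{pmatrix}1&-\ii\\-\ii&1\end{pmatrix}.
\]
Powers and logarithms are principal unless stated otherwise.

\section{Statement of results}

\subsection{A determinant representation of $\mathcal A$}

Let $f$ be a rational function of $\zeta$ with no pole on $\zeta\ge0$, equal to $1$ at $\zeta=0$ and to $0$ at $\zeta=\infty$. Then $\chi(z):=f(z)-\mathbf 1_{\Im z>0}$ decays exponentially along $\ii\R$. We set
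\begin{equation}\label{defD}
D(s;f)=\det(I+\mathcal K)_{L^2(0,s)},\qquad
\mathcal K(x,x')=\int_{\ii\R}J_0(2\sqrt{xz})J_0(2\sqrt{x'z})\chi(z)\ud z .
\end{equation}
The operator is trace class, being an absolutely convergent integral of rank one operators.

We use the following exact formula \cite[(10)--(13)]{St}. For $\tau>0$ and $T=\tau\sin\alpha$,
\[
\langle\mathrm{DW}|e^{\tau H}|\mathrm{DW}\rangle=e^{-T^2/24}\det(I-\mathcal V)_{L^2(\R)},
\]
where
\[
\mathcal V(u,v)=\Big(\mathbf 1_{v>0}-\frac{1-e^{-\alpha v/(2T)}}{1-e^{-\pi v/(2T)}}\Big)\frac14\int_0^1J_0(\sqrt{ux})J_0(\sqrt{vx})\ud x .
\]
Exchanging the two integrations moves the determinant to $L^2(0,1)$. After the substitution $v=2Tv'$, both sides are entire in $\tau$. Taking $\alpha=\pi p/N$, $\tau=\ii t$ and $v'=-2\ii Nz$, we get
\begin{equation}\label{AD}
\mathcal A(t)=e^{s^2/(24N^2)}\,D\Big(s;\frac{1-\zeta^p}{1-\zeta^N}\Big),\qquad s:=Nt\sin\alpha .
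\end{equation}
For $N=2$, this and \eqref{free} give $D(s;(1+\zeta)^{-1})=e^{-s^2/24}$. Rescaling $z$ and $x$ in \eqref{defD} then shows that
\begin{equation}\label{D0}
D\big(s;(1+\zeta^d)^{-1}\big)=e^{-s^2/(24d^2)} .
\end{equation}

\subsection{Main results}

Start from $(a_0,b_0)=(p,N-p)$. Obtain $(a_j,b_j)$ from $(a_{j-1},b_{j-1})$ by subtracting the smaller entry from the larger one, and stop at $(a_n,b_n)=(1,1)$. For $1\le j\le n$, put
\begin{equation}\label{euclid}
e_j=\mathrm{sign}(b_{j-1}-a_{j-1}),\qquad m_j=N-\max(a_{j-1},b_{j-1}),\qquad \vartheta_j=\frac{\pi m_j}{2d}.
\end{equation}
Note that $0<m_1<\dots<m_n<d$.

\begin{theorem}\label{main}
Let $\alpha=\pi p/N$ with $0<p<N$ coprime, let $s=Nt\sin\alpha$, and let $\kappa$ be as in \eqref{conj}. As $t\to+\infty$,
\begin{multline}\label{mainA}
\mathcal A(t)=C_N\,e^{\ii\varphi}\Big(\frac{s}{d^2}\Big)^{\kappa}\exp\Big(-\frac{s^2}{24}\Big(\frac1{d^2}-\frac1{N^2}\Big)\Big)\\
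\times\Big(1+\sum_{j=1}^n\frac{c_j}{\sqrt s}\,e^{-\ii e_j\left(\frac sd\cot\vartheta_j-\frac\pi4\right)}+\Boh(s^{-1})\Big).
\end{multline}
Here, with $G$ the Barnes $G$-function,
\begin{equation}\label{consts}
C_N=\prod_{i,l=1}^{d}\frac{G\big(1+\frac{l-i}{d}\big)}{G\big(1+\frac{l-i}{N}\big)},\qquad
\varphi=\frac{\pi}{24}\Big(1-\frac{2p}N\Big)-\frac\pi{12}\sum_{j=1}^ne_j,\qquad
c_j=\frac{\sqrt{d\tan\vartheta_j}}{4\sqrt\pi\cos\vartheta_j}.
\end{equation}
\end{theorem}

Taking the modulus gives the return probability.

\begin{corollary}\label{cor}
Under the same assumptions,
\begin{multline*}
-\ln\mathcal R(t)=\Big(\frac{N^2}{(N-1)^2}-1\Big)\frac{(t\sin\alpha)^2}{12}-2\kappa\ln\frac{Nt\sin\alpha}{(N-1)^2}-2\ln C_N\\
-\frac2{\sqrt s}\sum_{j=1}^nc_j\cos\Big(\frac sd\cot\vartheta_j-\frac\pi4\Big)+\Boh(t^{-1}).
\end{multline*}
\end{corollary}

Thus \eqref{conj} holds with $2\kappa$ in place of $\kappa$. For $p=1$, the substitution $\tau=\ii t$ in \cite[(17)]{St} also gives $2\kappa$, so the missing factor is presumably a slip. The independence of $p$ goes further than conjectured: as a function of $t\sin\alpha$, even the constant in $\mathcal R$ depends on $N$ alone. The numerator first appears at order $t^{-1/2}$, where the highest frequency determines $m_1=\min(p,N-p)$. We keep $N$ fixed throughout and claim no uniformity in it.

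\begin{remark}
Two checks are available; neither is used in the proof. For $p=1$ we have $\sum e_j=N-2$, hence $\varphi=\pi\kappa/2$, which is the phase of $(\ii t)^\kappa$. For $N=3$ we have $\kappa=-5/36$ and
\[
C_3=\frac{G(1/2)G(3/2)}{G(2/3)G(4/3)}\approx0.7747 .
\]
This agrees numerically with the constant in the asymptotic number $0.7747\,k^{-5/36}(3\sqrt3/4)^{k^2}$ of $k\times k$ alternating sign matrices, which is the six-vertex partition function at the ice point.
\end{remark}

\paragraph{Organization of the rest of the paper}
Section \ref{sec:RH} introduces the deformation and its RH problem, and Section \ref{sec:diff} derives the differential identity. Section \ref{sec:asy} carries out a steepest descent analysis \cite{DZ} that is uniform in the deformation parameters. Section \ref{sec:proof} integrates the identity. For $N=2$ the theorem is \eqref{free}, so we assume $N\ge3$ from now on.

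\section{A deformation and its RH formulation}\label{sec:RH}

\subsection{Thinning the Euclidean algorithm}

Let $(\gamma_1,\dots,\gamma_n)\in[0,1]^n$. Put $A_n=1$, $B_n=\zeta^d$ and
\begin{equation}\label{rec}
(A_{j-1},B_{j-1})=\begin{cases}(A_j,\ B_j+\gamma_j\zeta^{m_j}A_j),&e_j=1,\\ (A_j+\gamma_j\zeta^{-m_j}B_j,\ B_j),&e_j=-1.\end{cases}
\end{equation}
By downward induction, $A_j$ and $B_j$ are polynomials in $\zeta$ with nonnegative coefficients. The polynomial $A_j$ has constant term $1$ and degree less than $a_j$, while $B_j$ is monic of degree $d$ and divisible by $\zeta^{N-b_j}$. If $\gamma_i=1$ for all $i>j$, then
\begin{equation}\label{cyc}
A_j=\frac{1-\zeta^{a_j}}{1-\zeta},\qquad B_j=\zeta^{N-b_j}\frac{1-\zeta^{b_j}}{1-\zeta}.
\end{equation}
We define
\[
S=A_0+B_0,\qquad f=A_0/S .
\]
When all $\gamma_j=0$, this is the function in \eqref{D0}. When all $\gamma_j=1$, it is the function in \eqref{AD}.

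The polynomial $S$ is monic of degree $d$, has constant term $1$, and is positive for $\zeta\ge0$. Its zeros are therefore $e^{2\pi\ii x_l}$, $1\le l\le d$, where the $x_l$ stay in a compact subset of the strip $0<\Re z<1$. Their product is $(-1)^d$. By continuity from the case $S=1+\zeta^d$,
\begin{equation}\label{sumx}
\sum_lx_l=d/2 .
\end{equation}

We also need a matrix form of \eqref{rec}. Let $E^{(j)}=E_{12}$ if $e_j=1$ and $E^{(j)}=E_{21}$ if $e_j=-1$. Set
\begin{equation}\label{defM}
M_0=\begin{pmatrix}1&f-1\\1&f\end{pmatrix},\qquad
M_j=\big(I+\gamma_j\zeta^{e_jm_j}E^{(j)}\big)M_{j-1}=\begin{pmatrix}\wt A_j&-B_j/S\\ \wt B_j&A_j/S\end{pmatrix}.
\end{equation}
The second column is given by \eqref{rec}, and the first column defines $\wt A_j,\wt B_j$. Let $m_j^\pm$ be the largest $m_i$ with $i\le j$ and $e_i=\pm1$, or $0$ if there is none. Since the $m_j$ increase strictly, induction shows that $\wt A_j$ is a polynomial in $\zeta$ of degree at most $m_j^+$, that $\wt B_j$ is a polynomial in $\zeta^{-1}$ of degree at most $m_j^-$, and that both have constant term $1$. Consequently
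\begin{align}
M_j&=\begin{pmatrix}1+\Boh(\zeta)&\Boh(\zeta^{N-b_j})\\ \Boh(\zeta^{-m_j^-})&1+\Boh(\zeta)\end{pmatrix},&&\zeta\to0,\label{Mtop}\\
\begin{pmatrix}0&1\\-1&0\end{pmatrix}M_j&=\begin{pmatrix}1+\Boh(\zeta^{-1})&\Boh(\zeta^{a_j-N})\\ \Boh(\zeta^{m_j^+})&1+\Boh(\zeta^{-1})\end{pmatrix},&&\zeta\to\infty.\label{Mbot}
\end{align}
Finally, $\det M_n=1$ means that $\wt A_n+\zeta^d\wt B_n=S$. With $\wt S=e^{-\pi\ii dz}S$, this gives
\begin{equation}\label{last}
(I+E_{12})e^{-\pi\ii dz\sigma_3}M_n=(I+hE_{21})\wt S^{\sigma_3},\qquad h:=\frac{\zeta^d\wt B_n}S=1-\frac{\wt A_n}S .
\end{equation}

\subsection{The RH problem}

With $y=2(-sz)^{1/2}$, let
\[
\Psi(z)=\begin{pmatrix}I_0(y)&K_0(y)/(\pi\ii)\\-\pi\ii yI_0'(y)&-yK_0'(y)\end{pmatrix},\qquad z\notin[0,\infty).
\]
This matrix has determinant $1$ and an entire first column, and $\Psi_+=\Psi_-(I+E_{12})$ on $(0,\infty)$. As $z\to\infty$ outside a sector around $(0,\infty)$,
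\begin{equation}\label{Psiinf}
\Psi(z)=(\pi y)^{-\sigma_3/2}V\big(I+\Psi_1y^{-1}+\Boh(y^{-2})\big)e^{y\sigma_3}
\end{equation}
with a constant matrix $\Psi_1$. Inside such a sector the same expansion holds for $\Psi(I-E_{21})$, with both sides continued from the upper half plane \cite[Chapter 10]{DLMF}. Bessel's equation gives
\[
K(z,z'):=\int_0^sJ_0(2\sqrt{xz})J_0(2\sqrt{xz'})\ud x=\frac{\big(\Psi(z')^{-1}\Psi(z)\big)_{21}}{2\pi\ii(z-z')} .
\]
Exchanging the integrations in \eqref{defD} shows that $D=\det(I+K\chi)$ on $\ii\R$. This kernel is integrable \cite{IIKS}, and its RH problem has the jump $\Psi(I+\chi E_{12})\Psi^{-1}$. Multiplying the solution on the right by $\Psi$ leads to the following problem.

\begin{rhp}\label{rhpX}\hfill
\begin{itemize}
\item[\rm(a)] $X$ is analytic outside $\ii\R\cup[0,\infty)$.
\item[\rm(b)] $X_+=X_-(I+E_{12})$ on $(0,\infty)$, and $X_+=X_-(I+\chi E_{12})$ on $\ii\R\setminus\{0\}$.
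\item[\rm(c)] $X\Psi^{-1}\to I$ as $z\to\infty$.
\item[\rm(d)] $X\Psi^{-1}=\Boh(\ln|z|)$ as $z\to0$.
\end{itemize}
\end{rhp}

By the theory of integrable operators \cite{IIKS}, \cite[Section 2]{DIZ}, this problem is solvable if and only if $D\neq0$. In that case the kernel of $(I+K\chi)^{-1}K$ is obtained from that of $K$ by replacing $\Psi$ with $X$. If a dot denotes the derivative in one of the $\gamma_j$, it follows that
\begin{equation}\label{dlnD}
\frac{\dot D}{D}=\frac1{2\pi\ii}\int_{\ii\R}(X^{-1}X')_{21}\,\dot f\ud z .
\end{equation}

We set $Y=X$ for $\Re z<0$ and $Y=X(I+\chi E_{12})$ for $\Re z>0$. Then $Y$ has no jumps, and its singularity at $0$ is removable. Since $M_0=(I+E_{21})(I+(f-1)E_{12})$, conditions (a), (b) and (d) are equivalent to
\begin{equation}\label{poles}
Y\text{ is meromorphic in }\mathbb C,\quad Y\text{ is analytic for }\Re z\le0,\quad YM_0^{-1}\text{ is analytic for }\Re z\ge0 .
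\end{equation}
Here $M_0$ may be replaced by any $M_j$, or by the matrix \eqref{last}.

\section{A differential identity}\label{sec:diff}

We switch the parameters on one at a time, beginning with $\gamma_n$. \emph{Stage $k$} is the segment
\[
\gamma_j=0\ \ (j<k),\qquad \gamma_k=\gamma\in[0,1],\qquad \gamma_j=1\ \ (j>k),
\]
and a dot now means $\partial/\partial\gamma$. Put
\[
(F_k,f_k)=(A_k,f)\ \text{ if }e_k=1,\qquad (F_k,f_k)=(B_k,f-1)\ \text{ if }e_k=-1 .
\]
During stage $k$, the polynomial $F_k$ is given by \eqref{cyc} and does not depend on $\gamma$. By \eqref{rec},
\begin{equation}\label{riccati}
f_k=e_k\frac{F_k}S,\qquad \frac{\dot S}S=e_k\zeta^{e_km_k}f_k,\qquad \dot f=-e_k\zeta^{e_km_k}f_k^2 .
\end{equation}
The constant and leading coefficients of $S$ are fixed, so $\dot S/S=\Boh(e^{-2\pi|\Im z|})$ as $|\Im z|\to\infty$.

Let $\mathbf p$ and $\mathbf q$ be the columns of $Y$, and write $W(\mathbf v)=\det(\mathbf v,\mathbf v')$. Note that $W(\phi\mathbf v)=\phi^2W(\mathbf v)$ for a scalar function $\phi$.

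\begin{proposition}\label{prop:diff}
In stage $k$, whenever $D\ne0$,
\begin{multline}\label{diffid}
\frac{\dot D}D=\frac1{2\pi\ii}\int_{\ii\R}\frac{\dot S}S\Big(\tr(Y^{-1}Y'\sigma_3)+\frac{F_k'}{F_k}-\frac{S'}S\Big)\ud z\\
+\frac{e_k}{2\pi\ii}\int_{\ii\R}\zeta^{e_km_k}\big(W(\mathbf q)-W(\mathbf q-f_k\mathbf p)\big)\ud z .
\end{multline}
\end{proposition}

\begin{proof}
We have $\det(\mathbf p,\mathbf q)=1$ and $\tr(Y^{-1}Y'\sigma_3)=\det(\mathbf p',\mathbf q)-\det(\mathbf p,\mathbf q')$. Expanding the determinant gives
\begin{equation}\label{Wid}
W(\mathbf q-f_k\mathbf p)-W(\mathbf q)=f_k^2W(\mathbf p)+f_k'+f_k\tr(Y^{-1}Y'\sigma_3).
\end{equation}
By \eqref{riccati}, the integrand in \eqref{dlnD} is $-e_k\zeta^{e_km_k}f_k^2W(\mathbf p)$. Substituting \eqref{Wid} gives \eqref{diffid}. Both integrals converge, because $\dot S/S$ decays exponentially and $Y$ grows at most like $e^{C|z|^{1/2}}$.
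\end{proof}

\section{Large $s$ asymptotic analysis of the RH problem}\label{sec:asy}

Put
\[
L=\frac{s}{4d^2},\qquad z=L\lambda .
\]
Regions are described in the $\lambda$-plane. A prime on $g$, $g_0$, $\psi$, $\xi$, $\phi_j$ or $R$ means $\ud/\ud\lambda$. All estimates in this section are uniform in $(\gamma_j)\in[0,1]^n$. We build a piecewise parametrix that has the poles prescribed by \eqref{poles} exactly. For large $L$, these poles lie within $\Boh(1/L)$ of the positive axis.

\subsection{The $g$-function and the contours}

With $r=(1-\lambda)^{1/2}$, let
\[
g(\lambda)=2d\int_0^1\Big(1-\frac\lambda v\Big)^{1/2}\ud v=d\Big(2r-\lambda\ln\frac{r+1}{r-1}\Big),\qquad \lambda\notin[0,\infty).
\]
Then $g'=-d\ln\frac{r+1}{r-1}$. We have $\Re g>0$ off $[0,\infty)$, $\Re g_\pm>0$ on $[0,1)$, and $g_++g_-=0$ on $(1,\infty)$. At infinity, $Lg$ equals $y=4dL(-\lambda)^{1/2}$ times a power series in $1/\lambda$ with constant term $1$.

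The function
\begin{equation}\label{g0}
g_0:=g-d\lambda\ln(-\lambda)=2d\big(r-\lambda\ln(1+r)\big),\qquad g_0(0)=2d,\quad g_0'(0)=-d(1+\ln4),
\end{equation}
is analytic in the unit disc. We also use
\[
\psi:=g_0+d\lambda\ln\lambda=g\pm\pi\ii d\lambda,\qquad \pm\Im\lambda>0 .
\]
It satisfies $\psi(1)=0$ and $\psi'=-2d\,\mathrm{artanh}\,r$. Hence $\xi=(3\psi/2)^{2/3}$ continues analytically from $(0,1)$ to a neighborhood of $(0,\infty)$, with $\xi'<0$ and $\xi/(1-\lambda)>0$ on that half line.

Let $\rho(x)=d$ for $0<x\le1$ and $\rho(x)=\frac{2d}\pi\arcsin x^{-1/2}$ for $x\ge1$. The equation $\rho=m_j$ has the solution $\lambda_j=\sin^{-2}\vartheta_j$, and $\lambda_1>\dots>\lambda_n>1$.

Fix $\varepsilon\in(0,\frac1{10})$ so small that $\Re g\geq d$ and $\Re g_0\ge d$ for $|\lambda|\le3\varepsilon$, and $|x\ln x|\le\frac12$ on $(0,3\varepsilon]$. For a small $\delta>0$, consider the sector
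\[
\Omega=\{|\lambda|>\varepsilon,\ |\Im\lambda|<\delta\,\Re\lambda\}.
\]
We call its two straight sides the upper and lower \emph{rays}. Let $\Sigma_j$ be the part of the line $\lambda_j+e^{e_j\pi\ii/4}\R$ inside $\Omega$, oriented upwards. These segments cut $\Omega$ into cells $\Omega_0,\dots,\Omega_n$, numbered from right to left. Thus $\Omega_0$ is unbounded, $\Sigma_j$ separates $\Omega_j$ from $\Omega_{j-1}$, and $1\in\Omega_n$.

To compare exponentials, put $\varrho(\lambda)=\Re g(\lambda)/(\pi|\Im\lambda|)$. Then
\begin{equation}\label{size}
|\zeta^{\pm m}e^{2Lg}|=e^{2\pi L|\Im\lambda|(\varrho-m)},\qquad\pm\Im\lambda>0 .
\end{equation}

\begin{lemma}\label{lem:sign}
The following holds if $\delta$ is small enough. Let $\mu$ be an endpoint of $\Sigma_j$, and let $\lambda$ lie on the same ray as $\mu$.
\begin{itemize}
\item[\rm(i)] If $\Re\lambda\ge\Re\mu$, then $\varrho(\lambda)<m_j+\frac12$. If moreover $\Re\mu>\lambda_j$, then $\varrho(\lambda)<m_j$.
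\item[\rm(ii)] If $\Re\lambda\le\Re\mu$, then $\varrho(\lambda)>m_j-\frac12$. If moreover $\Re\mu<\lambda_j$, then $\varrho(\lambda)>m_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\varrho(\bar\lambda)=\varrho(\lambda)$. The function $-\Im g'/\pi$ is continuous on the closed upper half plane minus the origin, equals $\rho$ on $(0,\infty)$, and tends to $0$ at infinity. Integrate it vertically. Uniformly on the rays as $\delta\to0$, we get $\varrho(\lambda)=\rho(\Re\lambda)+o(1)$ for $\Re\lambda\ge1$, and $\varrho(\lambda)\ge d-o(1)$ for $\Re\lambda\le1$. This proves the claims outside a small fixed neighborhood of $\lambda_j$.

Near $\lambda_j$ the boundary value $g_+$ is purely imaginary, so Taylor's formula gives
\begin{equation}\label{varrho}
\varrho(\lambda)=\rho(\Re\lambda)+\Boh\big((\Im\lambda)^2\big).
\end{equation}
The error is $\Boh(\delta^2)$, while $\rho'(\lambda_j)<0$ and $|\Re\mu-\lambda_j|\ge\delta$. The claims follow there too.
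\end{proof}

We fix such a $\delta$, decreasing it below when needed. Far out on the rays, $\varrho\to0$ and $\Re g\ge c|\lambda|^{1/2}$ for some $c>0$. We call a quantity \emph{negligible} if it is $\Boh(e^{-cL(1+|\lambda|)^{1/2}})$ for some $c>0$.

\subsection{Global parametrix}

Outside $\Omega\cup\{|\lambda|\le\varepsilon\}$ we use
\[
P^{(\infty)}=Qe^{Lg\sigma_3},\qquad Q(\lambda)=(1-\lambda)^{-\sigma_3/4}V .
\]
Let $\wh Q$ and $\wh g$ be the continuations of $Q$ and $g$ from the upper half plane across $(1,\infty)$. In the lower half plane,
\[
\wh Qe^{L\wh g\sigma_3}=P^{(\infty)}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
In the cells $\Omega_j$ with $0\le j<n$ we use
\begin{equation}\label{Pj}
P_j=\wh Qe^{L\wh g\sigma_3}M_j .
\end{equation}

We claim that $P_j(P^{(\infty)})^{-1}-I$ is negligible on the parts of the rays that bound $\Omega_j$. By \eqref{Mtop} and \eqref{size}, on the upper ray this requires
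\begin{equation}\label{need}
m_j^-<\varrho<N-b_j .
\end{equation}
The first inequality is trivial for $j=0$. If $e_j=1$, then $m_j^-\le m_j-1$. If $e_j=-1$, then $m_j^-=m_j$ and the upper end of $\Sigma_j$ lies to the left of $\lambda_j$. In both cases Lemma \ref{lem:sign}(ii) applies, and this argument includes $j=n$.

For the second inequality, if $e_{j+1}=-1$, then $N-b_j\ge m_{j+1}+1$. If $e_{j+1}=1$, then $N-b_j=m_{j+1}$ and the upper end of $\Sigma_{j+1}$ lies to the right of $\lambda_{j+1}$. In both cases Lemma \ref{lem:sign}(i) applies.

On the lower ray, \eqref{Mbot} requires $m_j^+<\varrho<N-a_j$. This follows in the same way, with the two signs exchanged.

\subsection{Local parametrix near $\lambda=1$}

Let $\Phi$ be the Airy parametrix of Appendix \ref{app}. In the whole cell $\Omega_n$ we use
\begin{equation}\label{Pn}
P_n=\Big(\frac{L^{2/3}\xi}{1-\lambda}\Big)^{\sigma_3/4}\Phi(L^{2/3}\xi)\,(I+hE_{21})\wt S^{\sigma_3}.
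\end{equation}
In this cell, $\Im\xi$ and $\Im\lambda$ have opposite signs. On the upper ray and on the arc $|\lambda|=\varepsilon$, the first case of \eqref{airy} gives
\begin{equation}\label{Pnasy}
P_n=\big(I+\Boh(L^{-1})\big)Qe^{L\psi\sigma_3}(I+hE_{21})\wt S^{\sigma_3}.
\end{equation}
On the lower ray, the second case gives the same formula with $h-1$ in place of $h$.

On the upper ray, $e^{L\psi}\wt S=e^{Lg}(1+\Boh(\zeta))$ and $he^{-2L\psi}=\Boh(\zeta^{-m_n^-}e^{-2Lg})$. On the lower ray, $e^{L\psi}\wt S=e^{Lg}(1+\Boh(\zeta^{-1}))$ and $(h-1)e^{-2L\psi}=\Boh(\zeta^{m_n^+}e^{-2Lg})$. These error terms are negligible by the lower bounds on $\varrho$ just proved. Hence $P_n(P^{(\infty)})^{-1}=I+\Boh(L^{-1})$ on both rays.

Near $\Sigma_n$, \eqref{last} and the third case of \eqref{airy} give
\begin{equation}\label{Pnband}
P_n=\big(I+\Boh(L^{-1})\big)\wh Qe^{L\wh g\sigma_3}M_n .
\end{equation}

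\subsection{Local parametrices near $\lambda=\lambda_j$}

Let $\phi_j=\wh g+\pi\ii m_j\lambda$. Since $\wh g\,'=-\pi\ii\rho$ on $(1,\infty)$,
\begin{equation}\label{saddle}
\phi_j(\lambda_j)=-2\ii d\cot\vartheta_j,\qquad\phi_j'(\lambda_j)=0,\qquad\phi_j''(\lambda_j)=\ii d\sin^2\vartheta_j\tan\vartheta_j .
\end{equation}
In particular, $\Re(e_j\phi_j)\le-c|\lambda-\lambda_j|^2$ on $\Sigma_j$. By \eqref{defM}, \eqref{Pj} and \eqref{Pnband}, on this segment
\[
P_jP_{j-1}^{-1}=\wh Q\big(I+\gamma_je^{2e_jL\phi_j}E^{(j)}\big)\wh Q^{-1},
\]
with an extra factor $I+\Boh(L^{-1})$ if $j=n$. This is $I+\Boh(L^{-1})$ away from $\lambda_j$.

In a small fixed disc $\mathcal D_j\subset\Omega$ centered at $\lambda_j$, we replace $P_i$, for $i=j-1,j$, by
\begin{equation}\label{Ploc}
\wh Q\big(I+\eta_jE^{(j)}\big)e^{L\wh g\sigma_3}M_i,\qquad
\eta_j(\lambda)=-\frac{\gamma_j}{2\pi\ii}\int_{\Sigma_j}\frac{e^{2e_jL\phi_j(\mu)}}{\mu-\lambda}\ud\mu .
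\end{equation}
Since $\eta_{j,+}-\eta_{j,-}=-\gamma_je^{2e_jL\phi_j}$, this function has no jump in $\mathcal D_j$. The Gaussian bound on the integrand gives $\eta_j=\Boh(L^{-1/2})$ on $\partial\mathcal D_j$. Near the two points where $\Sigma_j$ meets this circle, one first moves the path of integration slightly.

\subsection{Local parametrix near $\lambda=0$}

Define
\[
U(z)=\Big(\frac eL\Big)^{dz}\prod_{l=1}^d\frac{\sqrt{2\pi}}{\Gamma(x_l-z)},\qquad
\wt U(z)=\Big(\frac eL\Big)^{dz}\prod_{l=1}^d\frac{\Gamma(1+z-x_l)}{\sqrt{2\pi}} .
\]
The function $U$ is entire and has no zeros in $\Re z\le0$, while $\wt U$ is analytic and has no zeros in $\Re z\ge0$. Together with \eqref{sumx}, the reflection formula and Stirling's formula give
\begin{equation}\label{U}
U=\wt S\,\wt U,\qquad U=e^{L(g-g_0)}\big(1+\Boh(z^{-1})\big),\qquad \wt U=e^{L(\psi-g_0)}\big(1+\Boh(z^{-1})\big).
\end{equation}
The two expansions hold as $z\to\infty$, outside a sector around the positive and the negative axis respectively.

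Let $\Pi$ be the rectangle $0<\Re z<\lceil2\varepsilon L\rceil$, $|\Im z|<c_0$, where $c_0$ is a constant exceeding all $|\Im x_l|+1$. Let $\eta_0$ be the sum of the principal parts of $h\wt U^{-2}$ in $\Pi$, that is,
\[
\eta_0(z)=\mathbf 1_\Pi(z)h(z)\wt U(z)^{-2}+\frac1{2\pi\ii}\oint_{\partial\Pi}\frac{h(w)\wt U(w)^{-2}}{z-w}\ud w .
\]
In a neighborhood of $\partial\Pi$ of fixed width in the $z$-plane, $h\wt U^{-2}$ is analytic. By the choice of $\varepsilon$, it is $\Boh(L^Ce^{dL})$ there. Since $|e^{-2Lg_0}|\le e^{-2dL}$,
\begin{equation}\label{eta0}
\big(\eta_0-\mathbf 1_\Pi h\wt U^{-2}\big)e^{-2Lg_0}\ \text{ is negligible for }|\lambda|\le\varepsilon .
\end{equation}

In the disc $|\lambda|<\varepsilon$ we use
\begin{align}
P^{(0)}&=Q\big(I+\eta_0e^{-2Lg_0}E_{21}\big)\big(e^{Lg_0}U\big)^{\sigma_3}\label{P0a}\\
&=Q\big(I+(\eta_0-h\wt U^{-2})e^{-2Lg_0}E_{21}\big)\big(e^{Lg_0}\wt U\big)^{\sigma_3}(I+hE_{21})\wt S^{\sigma_3}.\label{P0b}
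\end{align}
By \eqref{P0a}, $P^{(0)}$ is analytic for $\Re z\le0$. By \eqref{P0b}, for $\Re z\ge0$ it is an analytic matrix times the matrix \eqref{last}. So it has the poles required by \eqref{poles}.

On the part of the circle $|\lambda|=\varepsilon$ that does not bound $\Omega_n$, formulas \eqref{U}--\eqref{P0a} give $P^{(0)}(P^{(\infty)})^{-1}=I+\Boh(L^{-1})$. On the remaining arc, $h$ is bounded outside $\Pi$, and $\wt U^{-2}e^{-2Lg_0}=\Boh(e^{-2L\psi})$ with $\Re\psi\geq c>0$. By \eqref{eta0}, the first triangular factor in \eqref{P0b} therefore differs from $I$ by a negligible term. Comparing with \eqref{Pnasy} gives $P^{(0)}P_n^{-1}=I+\Boh(L^{-1})$ on this arc.

\subsection{Final transformation}

Let $P$ be the function assembled from all these pieces; it has determinant $1$. By \eqref{Psiinf}, the matrix $P^{(\infty)}(\lambda)\Psi(L\lambda)^{-1}$ has a limit $C_0$ as $\lambda\to\infty$ outside $\Omega$, with $\det C_0=1$. Inside $\Omega_0$, the matrix $\wh Qe^{L\wh g\sigma_3}(\Psi(I-E_{21}))^{-1}$, with $\Psi$ continued from above, has the same limit. Put
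\begin{equation}\label{defR}
R(\lambda)=C_0Y(L\lambda)P(\lambda)^{-1}.
\end{equation}
For large $L$, RH problem \ref{rhpX} is then equivalent to the following one.

\begin{rhp}\hfill
\begin{itemize}
\item[\rm(a)] $R$ is analytic and bounded off the two rays, the circles $|\lambda|=\varepsilon$ and $\partial\mathcal D_j$, and the segments $\Sigma_j\setminus\mathcal D_j$.
\item[\rm(b)] On these contours, $R_+=R_-P_-P_+^{-1}$.
\item[\rm(c)] $R\to I$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

The poles cancel in $P_-P_+^{-1}$, so it does not matter if a contour passes through one. We have shown that the jump is $I+\Boh(L^{-1/2})$ everywhere, and that it differs from $I$ by a negligible term on the unbounded parts of the contour. The contour does not depend on $L$, and each jump continues analytically to a neighborhood of its arc with the same bound. By small norm theory \cite[Chapter 7]{Deift}, the solution exists for large $L$, and
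\begin{equation}\label{Rest}
R=I+\Boh(L^{-1/2}),\qquad R'=\Boh(L^{-1/2})
\end{equation}
uniformly up to the contour. In particular, for large $s$ we have $D(s;f)\ne0$ for all $(\gamma_j)\in[0,1]^n$.

\section{Proofs of main results}\label{sec:proof}

\subsection{Asymptotics of the differential identity}

\begin{proposition}\label{prop:asy}
In stage $k$, as $s\to+\infty$ and uniformly for $\gamma\in[0,1]$,
\begin{multline}\label{dasy}
\frac{\dot D}D=\frac\partial{\partial\gamma}\Big[d\Big(\ln(4L)+\frac{\pi\ii}2\Big)\sum_lx_l^2-\sum_{i,l}\ln G(1+x_l-x_i)\Big]+\frac1{2\pi\ii}\int_{\ii\R}\frac{\dot S}S\frac{F_k'}{F_k}\ud z\\
+\frac{c_k}{\sqrt s}e^{-\ii e_k\left(\frac sd\cot\vartheta_k-\frac\pi4\right)}+\Boh(s^{-1}).
\end{multline}
Here $\ln G$ is the branch analytic in the right half plane and real on the positive axis.
\end{proposition}

\begin{proof}
We treat the two integrals in \eqref{diffid} in turn.

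\emph{The first integral.} On the part of $\ii\R$ where $|\lambda|\ge\varepsilon/2$, \eqref{defR} and \eqref{Rest} bound the trace by a polynomial in $L$ and $|z|$. The factor $\dot S/S$ makes this part exponentially small.

For $|\lambda|\le\varepsilon/2$ we use \eqref{P0a}. The function $\eta_0e^{-2Lg_0}$ is negligible in a strip of fixed width around $\ii\R$ in the $z$-plane, and hence so is its derivative on $\ii\R$. The $z$-derivative of $RQ$ is $\Boh(L^{-1})$. Therefore
\[
\tr(Y^{-1}Y'\sigma_3)=2g_0'(0)+2\frac{U'}U+\Boh\Big(\frac{1+|z|}L\Big).
\]
By \eqref{U}, $U'/U-S'/S=\wt U'/\wt U-\pi\ii d$. Using \eqref{g0}, we find that up to $\Boh(L^{-1})$ the first term of \eqref{diffid} equals
\begin{equation}\label{first}
\frac1{2\pi\ii}\int_{\ii\R}\frac{\dot S}S\Big(-2d\ln(4L)-\pi\ii d+\sum_i\Big(\frac{\Gamma'}\Gamma(x_i-z)+\frac{\Gamma'}\Gamma(1+z-x_i)\Big)+\frac{F_k'}{F_k}\Big)\ud z .
\end{equation}

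During the stage, $S$ moves in a pencil spanned by two coprime polynomials, so its zeros are simple for all but finitely many $\gamma$. For such $\gamma$, the $1$-periodic function $\dot S/S$ has residue $-\dot x_l$ at $x_l$. If $u$ is analytic and of polynomial growth in $0\le\Re z\le1$, then
\[
\frac1{2\pi\ii}\int_{\ii\R}\frac{\dot S}S\big(u(z+1)-u(z)\big)\ud z=-\sum_l\dot x_l\,u(x_l).
\]
We apply this with $u(z)=z$, and with
\[
u(z)=\frac{G'}G(1+z-x_i)-\frac{G'}G(1+x_i-z).
\]
Since $G(w+1)=\Gamma(w)G(w)$, the increment of the second function is the $i$-th summand in \eqref{first}. This turns \eqref{first} into the first line of \eqref{dasy}. The expression in square brackets is symmetric and analytic in the $x_l$, hence smooth in $\gamma$, so the equality extends to the exceptional values of $\gamma$.

\emph{The second integral.} Suppose that $e_k=1$. Write $m=m_k$ and $\mathbf v=f\mathbf p-\mathbf q$, and let $\mu_-$ and $\mu_+$ be the lower and upper ends of $\Sigma_k$. Then $\Re\mu_-<\lambda_k<\Re\mu_+$.

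By \eqref{Wid}, the integrand decays exponentially between the negative imaginary axis and the lower ray. We may therefore let the contour come in along the lower ray and follow the circle $|\lambda|=\varepsilon$ to $-\ii\varepsilon$. To the right of $\mu_-$ on this ray, we have $f,f'=\Boh(\zeta^{-m-1})$ and $\varrho<m+\frac12$. Moreover, the trace and $W(\mathbf p)e^{-2Lg}$ are polynomially bounded there. So \eqref{Wid} and \eqref{size} show that the integrand is negligible on this part.

From $\mu_-$ onwards we integrate the two terms separately. For $\zeta^mW(\mathbf q)$ we follow the lower ray to the circle, go clockwise along the circle to $\ii\varepsilon$, and continue to $\ii\infty$. This is allowed because $\mathbf q$ is analytic for $\Re z\le0$. On this path $W(\mathbf q)e^{2Lg}$ is polynomially bounded and $\zeta^me^{-2Lg}$ is negligible. Indeed, $\varrho>m$ on the ray by Lemma \ref{lem:sign}(ii), $\Re g\ge d>\pi m\varepsilon$ on the circle, and $\Re g>0$ on the imaginary axis.

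The vector $\mathbf v$ is the first column of $YM_0^{-1}$, so it is analytic for $\Re z\ge0$. We integrate $\zeta^mW(\mathbf v)$ along $\Sigma_k$ and then along the upper ray to infinity. In stage $k$ we have $M_j=M_0$ for $j<k$, and $\eta_j=0$ for $1\le j<k$. By \eqref{Pj} and \eqref{Ploc}, on this path
\[
\mathbf v=e^{L\wh g}\,C_0^{-1}R\,\mathbf n ,
\]
where $\mathbf n$ is the first column of $\wh Q$ and the values of $R$ are taken from the cells $\Omega_j$, $j<k$. A direct computation gives $\det(\mathbf n,\ud\mathbf n/\ud\lambda)=\ii/(4(1-\lambda))$. The upper ray contributes a negligible amount, since $\varrho<m$ there by Lemma \ref{lem:sign}(i). By \eqref{Rest}, the second term of \eqref{diffid} is therefore, up to an exponentially small error,
\[
\int_{\Sigma_k}e^{2L\phi_k}\Big(\frac1{8\pi(\lambda-1)}+\Boh(L^{-1/2})\Big)\ud\lambda .
\]
By Laplace's method and \eqref{saddle}, this equals
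\[
\frac{\tan^2\vartheta_k}{8\pi}\Big(\frac{\pi}{dL\sin^2\vartheta_k\tan\vartheta_k}\Big)^{1/2}e^{-4\ii dL\cot\vartheta_k+\pi\ii/4}+\Boh(L^{-1}).
\]
Since $4dL=s/d$, this is the second line of \eqref{dasy}.

If $e_k=-1$, we reflect all these paths in the real axis. Now $\mathbf q-f_k\mathbf p$ is the second column of $YM_0^{-1}$, and the second column of $\wh Q$ gives the same determinant $\ii/(4(1-\lambda))$. The main term becomes $-\int_{\Sigma_k}e^{-2L\phi_k}\ud\lambda/(8\pi(\lambda-1))$, where $\Sigma_k$ has direction $e^{3\pi\ii/4}$. Laplace's method gives the complex conjugate of the previous expression, as claimed.
\end{proof}

\subsection{Evaluation of the phase}

In this subsection $A_j$ and $B_j$ are given by \eqref{cyc}, and $S_j=A_j+B_j$. During stage $k$, the polynomial $S$ moves from $S_k$ to $S_{k-1}$. We put $\zeta=e^u$ with $u\in\R$.

\begin{lemma}\label{lem:phase}
We have
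\[
\sum_{k=1}^n\int_{u=-\infty}^{\infty}\ln\frac{S_{k-1}}{S_k}\ud\ln F_k=\frac{\pi^2}6\Big(N-2-\frac{p-1}N-\sum_{k=1}^ne_k\Big).
\]
\end{lemma}

\begin{proof}
The even function $\ell_a(u)=\ln\frac{1-e^{-a|u|}}{1-e^{-|u|}}$ satisfies $\ell_a(0)=\ln a$ and $\int_0^\infty\ell_a\ud u=\frac{\pi^2}6(1-\frac1a)$. Fix $j$ and write $a=a_j$, $b=b_j$ and $w=B_j/A_j$. Let $\varsigma_j=\ln S_j-d\max(u,0)$, which decays exponentially at both ends. Then
\begin{align*}
\varsigma_j&=\ln(1+w)+\ell_a,&\ln w&=(N-b)u+\ell_b-\ell_a,&&u<0,\\
\varsigma_j&=\ln(1+w^{-1})+\ell_b,&\ln w&=(N-a)u+\ell_b-\ell_a,&&u>0.
\end{align*}
We integrate $\varsigma_j$ against $\ud\ln w$. By the inversion formula for the dilogarithm, the terms $\ln(1+w^{\pm1})$ contribute
\[
-\mathrm{Li}_2(-b/a)-\mathrm{Li}_2(-a/b)=\frac{\pi^2}6+\frac12\ln^2\frac ba .
\]
By evenness, the terms quadratic in $\ell_a,\ell_b$ contribute
\[
\int_{-\infty}^0(\ell_a-\ell_b)\ud(\ell_b-\ell_a)=-\frac12\ln^2\frac ba .
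\]
Adding the remaining terms, we obtain
\[
\frac6{\pi^2}\int\varsigma_j\ud\ln w=1+(N-b)\Big(1-\frac1a\Big)+(N-a)\Big(1-\frac1b\Big).
\]
This gives two expressions for one number:
\begin{align*}
\mathcal J_j&:=\frac6{\pi^2}\int\varsigma_j\ud\ln A_j+(N-b_j)\Big(1-\frac1{a_j}\Big)\\
&\phantom{:}=\frac6{\pi^2}\int\varsigma_j\ud\ln B_j-(N-a_j)\Big(1-\frac1{b_j}\Big)-1 .
\end{align*}
If $e_k=1$ we use the first expression and $b_{k-1}-b_k=a_k$. If $e_k=-1$ we use the second and $a_{k-1}-a_k=b_k$. In both cases,
\[
\frac6{\pi^2}\int(\varsigma_{k-1}-\varsigma_k)\ud\ln F_k=\mathcal J_{k-1}-\mathcal J_k+(b_{k-1}-a_{k-1})-(b_k-a_k)-e_k .
\]
The sum over $k$ telescopes to $\mathcal J_0-\mathcal J_n+N-2p-\sum e_k$.

Since $A_n=1$, we have $\mathcal J_n=0$. For $j=0$ we have $\varsigma_0=\ell_N$ and $\ln A_0=(p-1)\max(u,0)+\ell_p$, and $\int\ell_N\ud\ell_p=0$ by parity. Hence $\mathcal J_0=(p-1)(2-\frac1N)$, and the lemma follows.
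\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

For large $s$ the determinant does not vanish along the deformation. We integrate \eqref{dasy} over $\gamma\in[0,1]$ and sum over the stages $k=n,\dots,1$.

The points $x_l$ start at $(l-\frac12)/d$ and end at $l/N$, for $1\le l\le d$. The Barnes functions therefore contribute $\ln C_N$. Moreover,
\[
d\sum_{l=1}^d\Big(\frac{l^2}{N^2}-\frac{(l-\frac12)^2}{d^2}\Big)=\frac{d^2(2N-1)}{6N}-\frac{4d^2-1}{12}=\kappa ,
\]
so the first term of \eqref{dasy} contributes $\kappa\ln(4L)+\pi\ii\kappa/2$.

As $z$ moves up $\ii\R$, the variable $u=2\pi\ii z$ decreases. The integrals in \eqref{dasy} thus contribute $\ii/(2\pi)$ times the sum in Lemma \ref{lem:phase}. The total constant phase is
\[
\frac{\pi\kappa}2+\frac\pi{12}\Big(N-2-\frac{p-1}N-\sum_ke_k\Big)=\varphi ,
\]
where we used $12\kappa=5-2N-2/N$. With $4L=s/d^2$ and the initial value \eqref{D0}, we arrive at
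\[
D\Big(s;\frac{1-\zeta^p}{1-\zeta^N}\Big)=C_Ne^{\ii\varphi}\Big(\frac s{d^2}\Big)^\kappa\exp\Big(-\frac{s^2}{24d^2}+\sum_{k=1}^n\frac{c_k}{\sqrt s}e^{-\ii e_k\left(\frac sd\cot\vartheta_k-\frac\pi4\right)}+\Boh(s^{-1})\Big).
\]
Inserting this into \eqref{AD} proves Theorem \ref{main}. Corollary \ref{cor} follows from $\ln\mathcal R=2\ln|\mathcal A|$, since $C_N>0$ and $\varphi$ is real. \qed

\appendix
\section{The Airy parametrix}\label{app}

With $\omega=e^{2\pi\ii/3}$, let
\[
\Phi(w)=\begin{pmatrix}y_1(w)&y_2(w)\\-\ii y_1'(w)&-\ii y_2'(w)\end{pmatrix},\qquad
y_1=\sqrt{2\pi}\,e^{\pi\ii/6}\mathrm{Ai}(\omega w),\quad y_2=-\ii\sqrt{2\pi}\,\mathrm{Ai}(w).
\]
This matrix is entire and has determinant $1$. The connection formula gives $y_1+y_2=\sqrt{2\pi}\,e^{-\pi\ii/6}\mathrm{Ai}(\bar\omega w)$. By the asymptotics of $\mathrm{Ai}$ \cite[Chapter 9]{DLMF}, as $w\to\infty$ each of the three matrices
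\begin{equation}\label{airy}
\begin{cases}\Phi(w),&-\pi<\arg w<\frac\pi3,\\[2pt] \Phi(w)(I+E_{21}),&-\frac\pi3<\arg w<\pi,\\[2pt] \Phi(w)(I+E_{12}),&-\frac{5\pi}3<\arg w<-\frac\pi3,\end{cases}
\end{equation}
has the form $w^{-\sigma_3/4}V\big(I+\Boh(w^{-3/2})\big)e^{\frac23w^{3/2}\sigma_3}$. The powers are taken with the indicated arguments, and the estimate is uniform on closed subsectors.

\end{document}
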